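\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,geometry,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dive}{\operatorname{div}}

\begin{document}

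\begin{center}
{\bf\LARGE Large dissipation in an acoustic waveguide\\[4pt] with a non-smooth inclusion}\\[10pt]
(Claude. Autonomous unpublished manuscript)
\end{center}

\noindent\textbf{Abstract.} We study the scattering matrix $\bS^\eta$ of a waveguide containing an inclusion whose absorption coefficient $\eta$ tends to infinity. For a smooth inclusion, Chesnel, Heleine, Nazarov and Taskinen obtained a correction of order $\eta^{-1/2}$ to the sound soft limit, with a remainder $O(\eta^{-3/4})$, and left open the case of corners. We prove that their formula holds for every Lipschitz inclusion, with a remainder $o(\eta^{-1/2})$ which cannot be improved. Among Ahlfors regular inclusions, it holds if and only if the limit fields have square integrable fluxes. Under a mere volume density condition, which allows fractals, we find the exact order of the absorbed energy. For $\mathscr{C}^{1,1}$ inclusions the optimal remainder is $O(\eta^{-1})$. For polygons we construct the corner layer and show that a vertex of exterior angle $\vartheta>\pi$ adds a term in $\eta^{-\pi/\vartheta}$ with a universal constant which never vanishes. Trapped modes are allowed throughout.\\

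\noindent\textbf{Key words.} Acoustic waveguide, dissipation, skin effect, scattering matrix, Lipschitz boundary, corner layer.

\section{Introduction}

A penetrable obstacle which is made more and more absorbing ends up absorbing nothing, because the field only survives in a thin skin under its surface. Chesnel, Heleine, Nazarov and Taskinen \cite{CHNT} quantified this effect in a waveguide. They consider Problem (\ref{Pb}) below, where the absorption is $\eta\,b$ and $b$ is supported in an inclusion $\cO$. When $\cO$ and $b$ are of class $\mathscr{C}^\infty$, their Theorem 5.1 states that, as $\eta\to+\infty$,
\begin{equation}\label{Old}
\bS^\eta=\bS^\infty+\eta^{-1/2}\,\frac{-1+i}{\sqrt{2\lambda}}\,\bE\,\bS^\infty+\tilde{\bS}^\eta,
\end{equation}
with $\|\tilde\bS^\eta\|\le c\,\eta^{-3/4}$. Here $\bS^\infty$ is the scattering matrix of the sound soft obstacle and $\bE$ is a Gram matrix of normal derivatives on $\partial\cO$. Their construction breaks down at a corner, and the structure of the boundary layer there is posed as an open question in \cite[\S7, item $2^\circ$]{CHNT}.\\

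Our first goal is to find the range of validity of (\ref{Old}). For an arbitrary measurable inclusion, we reduce the study of $\bS^\eta-\bS^\infty$ to a coercive problem. If $\cO$ satisfies a volume density condition, both $\|\bS^\eta-\bS^\infty\|$ and the absorbed energy are comparable to the Dirichlet energy of the limit field within distance $\eta^{-1/2}$ of $\cO$. For Ahlfors regular inclusions we obtain an alternative: either the limit fields have square integrable fluxes and (\ref{Old}) holds with $\tilde\bS^\eta=o(\eta^{-1/2})$, or $\eta^{1/2}\|\bS^\eta-\bS^\infty\|$ tends to infinity. Lipschitz inclusions always fall in the first case.\\

Our second goal is to find the true size of $\tilde\bS^\eta$. For Lipschitz inclusions, $\eta^{1/2}\tilde\bS^\eta$ can tend to zero arbitrarily slowly. For $\mathscr{C}^{1,1}$ inclusions, $\tilde\bS^\eta$ is $O(\eta^{-1})$ and is never $o(\eta^{-1})$. For polygons we identify the corner terms which lie between these two orders. The constant in front of them is defined by a transmission problem in the plane, and we prove that it is nonzero for all angles. For the rectangle used in the numerical experiments of \cite{CHNT}, the corner terms have order $\eta^{-2/3}$.\\

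For smooth obstacles, the skin effect is treated by the method of Vishik and Lyusternik \cite{ViLu}. High order expansions are due to Haddar, Joly and Nguyen \cite{HJN} for absorbing obstacles, and to Bruneau and Carbou \cite{BrCa} and Hintz and Moser \cite{HiMo} for eigenvalues with a large real potential. In view of these works, the bound $O(\eta^{-1})$ is the expected one for $\mathscr{C}^\infty$ data. Convergence without a rate and without regularity is classical for self-adjoint problems \cite{Simon}. The closest result on rough domains that we know is that of Ognibene \cite{Ogn}, who finds the first correction to the Dirichlet eigenvalues for a large Robin parameter on a Lipschitz domain. Our quantity $T$ below plays the role of his torsional rigidity. With a Robin condition, however, the impedance is given, whereas here it must be derived from a layer under a rough surface. We do so by completing a square, a device familiar from the theory of phase transitions \cite{Mod}. For corners, the first terms of a multiscale expansion of the eddy current problem were proposed heuristically by Buret et al.\ \cite{Bur}, and the singularities at fixed skin depth are described in \cite{Dau}.\\

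Section \ref{SecSetting} fixes the notation and Section \ref{SecRed} contains the reduction to a coercive problem. The results are stated in Section \ref{SecMain}, and those on rough inclusions are proved in Section \ref{SecRough}. We build the corner layer in Section \ref{SecCorner} and use it in Section \ref{SecPoly}. Section \ref{SecOpt} deals with optimality and Section \ref{SecOpen} lists what remains open. Two facts on the corner layer are proved in the Appendix. The main results are Theorems \ref{ThOrder} (exact order), \ref{ThLip} (validity of (\ref{Old})), \ref{ThCorner} (corner terms) and \ref{ThOpt} (optimality).

\section{Problem setting}\label{SecSetting}

We keep the geometry of \cite{CHNT} and write $x=(y,z)\in\R^{d-1}\times\R$, $d\ge2$. The waveguide $\Om$ is a connected Lipschitz domain, union of a bounded open set $\mathscr{R}\subset\{z<0\}$ and of $\Pi=\omega\times[0,+\infty)$, with $\omega$ bounded and connected. The inclusion $\cO$ is a measurable set of positive measure with $\overline\cO\subset\mathscr{R}$. The function $b\in L^\infty(\Om)$ is positive on $\cO$ and zero elsewhere. For $\eta>0$, we study
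\begin{equation}\label{Pb}
\begin{array}{|rll}
\Delta u+\lambda(1+i\eta\,b)u&=0&\mbox{in }\Om\\[2pt]
\partial_nu&=0&\mbox{on }\partial\Om.
\end{array}
\end{equation}
Let $0=\lambda_0<\lambda_1\le\dots$ be the Neumann eigenvalues of $\omega$, with real orthonormal eigenfunctions $\varphi_j$. Fix $\lambda\in(\lambda_{J-1},\lambda_J)$. For $j<J$, set $\alpha_j=\sqrt{\lambda-\lambda_j}$ and $w_j^\pm=(2\alpha_j)^{-1/2}e^{\pm i\alpha_jz}\varphi_j(y)$. The scattering solution $u_j^\eta$ equals $w_j^-+\sum_{k<J}s^\eta_{jk}w_k^+$ in $\Pi$, up to an exponentially decaying term, and $\bS^\eta=(s_{jk}^\eta)$. For $a\in\C^J$ we put $u_a^\eta=\sum_ja_ju_j^\eta$. We also use
\[
\begin{gathered}
\eps=\eta^{-1/2},\qquad \tau=e^{i\pi/4}(\lambda\eta)^{-1/2},\qquad\kappa=e^{-i\pi/4}\sqrt{\lambda b},\\
\Gamma=\partial\cO,\qquad\delta(x)=\dist(x,\R^d\setminus\cO),\qquad\cV_t=\{x:\dist(x,\cO)<t\}.
\end{gathered}
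\]
Thus $-i\lambda\eta b=\eps^{-2}\kappa^2$, $\eps/\kappa=\tau b^{-1/2}$, and the correction in (\ref{Old}) is $i\tau\bE\bS^\infty$. The dot product is bilinear. Constants $c,C>0$ do not depend on $\eta$ or $a$, and $A\asymp B$ means $cB\le A\le CB$ for large $\eta$.\\

Three classes of inclusions will appear.
\begin{itemize}
\item[(H1)] $\inf_\cO b>0$, and $|\cO\cap B(x,t)|\ge ct^d$ for $x\in\overline\cO$, $0<t<1$.
\item[(H2)] $\cO$ is open, $b$ is continuous and positive on $\overline\cO$, and for $x\in\Gamma$, $0<t<1$,
\[
|B(x,t)\cap\cO|\ge ct^d,\qquad|B(x,t)\setminus\cO|\ge ct^d,\qquad\mathscr{H}^{d-1}(\Gamma\cap B(x,t))\le Ct^{d-1}.
\]
\item[(H3)] $\cO$ is a Lipschitz open set, $b$ is Lipschitz and positive on $\overline\cO$, and $\Gamma$ is of class $\mathscr{C}^{1,1}$ outside a finite set $\mathcal{P}$ of vertices. This set is empty if $d\ge3$. Near $P\in\mathcal{P}$, the complement of $\cO$ is a sector of opening $\vartheta_P\in(0,2\pi)\setminus\{\pi\}$.
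\end{itemize}
Each condition implies the previous one. Every Lipschitz open set satisfies the geometric part of (H2), and the von Koch snowflake satisfies that of (H1).

\section{Solvability and reduction to a coercive problem}\label{SecRed}

Set $\Om_1=\Om\cap\{z<1\}$, $H=H^1(\Om_1)$ and $\phi^{(j)}=\int_\omega\phi(y,1)\varphi_j\,dy$. We work with the symmetric \emph{bilinear} forms
\[
\begin{aligned}
\fa_\eta(u,\phi)&=\int_{\Om_1}(\nabla u\cdot\nabla\phi-i\lambda\eta\,b\,u\phi)\,dx+\sum_{j\ge J}\sqrt{\lambda_j-\lambda}\,u^{(j)}\phi^{(j)},\\
\fk(u,\phi)&=\lambda\int_{\Om_1}u\phi\,dx+i\sum_{j<J}\alpha_ju^{(j)}\phi^{(j)},\qquad\quad\fb_\eta=\fa_\eta-\fk,
\end{aligned}
\]
and with $\ell_a(\phi)=\sum_{j<J}a_j\sqrt{2\alpha_j}\,e^{-i\alpha_j}\phi^{(j)}$. Separation of variables in $z>1$ shows that $u_a^\eta$ is characterized by the first identity below, and that $\bS^\eta$ is given by the second:
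\begin{equation}\label{Var}
\fb_\eta(u_a^\eta,\phi)=-i\ell_a(\phi)\quad\forall\phi\in H,\qquad\quad\ell_{a'}(u_a^\eta)=\sum_{j<J}a'_ja_je^{-2i\alpha_j}+a'\cdot\bS^\eta a.
\end{equation}
Define $\|\phi\|_\eta^2=\fa_0(\phi,\overline\phi)+\lambda\eta\int b|\phi|^2$ and let $\|\cdot\|_*$ be the dual norm, which depends on $\eta$. For $\eta\ge1$, the Poincar\'e inequality gives $\|\phi;H\|\le C\|\phi\|_\eta$. Moreover
\begin{equation}\label{Coer}
|\fa_\eta(u,\phi)|\le\|u\|_\eta\|\phi\|_\eta,\qquad|\fa_\eta(\phi,\overline\phi)|\ge2^{-1/2}\|\phi\|^2_\eta.
\end{equation}
Since $\fk$ is compact, the Fredholm alternative applies to (\ref{Var}). A solution with $a=0$ vanishes on $\cO$, as one sees by taking the imaginary part with $\phi=\overline u$. It then solves $\Delta u+\lambda u=0$ in $\Om$ and is zero by analyticity. We refer to this last argument as unique continuation. So $u_a^\eta$ exists and is unique. As in \cite{CHNT}, (\ref{Var}) shows that $\bS^\eta$ is symmetric and that the absorbed energy is
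\[
\mathcal{A}_\eta(a):=|a|^2-|\bS^\eta a|^2=2\lambda\eta\int_\cO b\,|u_a^\eta|^2dx.
\]

The limit problem is (\ref{Var}) with $H$ replaced by $H_\infty=\{\phi\in H:\phi=0\mbox{ a.e.\ on }\cO\}$, on which $\fb_\eta=\fb_0$. For Lipschitz $\cO$, this is the Dirichlet condition on $\Gamma$. Its solutions with $a=0$ form the finite dimensional space $\cM$ of trapped modes. They satisfy $m^{(j)}=0$ for $j<J$, so $\ell_a$ vanishes on $\cM$. Hence solutions $u_j^\infty$ exist. They are unique modulo $\cM$ and define a symmetric unitary matrix $\bS^\infty$. Set $\cN=\{u_a^\infty+m:a\in\C^J,\ m\in\cM\}$. Conjugation exchanges incoming and outgoing waves, so it preserves $\cM$ and $\cN$, and it changes the amplitude $a$ into $\overline{\bS^\infty a}$.\\

The \emph{flux} of $u=u_a^\infty+m$ is the functional $\mu_u=-i\ell_a-\fb_0(u,\cdot)$ on $H$. It vanishes on $H_\infty$. Therefore
\begin{equation}\label{Flux}
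\mu_u(\phi)=-\int_{\Om_1}\big(\nabla u\cdot\nabla(\psi\phi)-\lambda u\,\psi\phi\big)\,dx
\end{equation}
for any Lipschitz $\psi$ with compact support in $\mathscr{R}$ and equal to $1$ on $\cO$. In particular $\mu_{\overline u}(\phi)=\overline{\mu_u(\overline\phi)}$, and $\mu_u(\phi)=0$ if $\phi=0$ outside $\cO$. The map $u\mapsto\mu_u$ is injective by unique continuation. We write $\mu_a$ for the flux of $u_a^\infty$ and set
\[
\rho_\eta(a)=\min_{m\in\cM}\|\mu_a+\mu_m\|_*.
\]
For $\mu,\mu'\in H^*$, define $T(\mu,\mu')=\mu'(v)$, where $\fa_\eta(v,\cdot)=\mu$. The form $T$ is symmetric and $|T(\mu,\mu')|\le\sqrt2\|\mu\|_*\|\mu'\|_*$. If $w,w'\in H$ have residuals $R=\fa_\eta(w,\cdot)-\mu$ and $R'=\fa_\eta(w',\cdot)-\mu'$, then expanding $T(R,R')$ gives
\begin{equation}\label{Stat}
T(\mu,\mu')=\mu(w')+\mu'(w)-\fa_\eta(w,w')+T(R,R').
\end{equation}

Let $H_\perp=\{v\in H:\fa_0(v,\phi)=0\ \forall\phi\in H_\infty\}$. This is the orthogonal complement of $H_\infty$ for all the norms $\|\cdot\|_\eta$. Put
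\[
[v]^2=\|v;L^2(\Om_1)\|^2+\sum_{j<J}|v^{(j)}|^2,\qquad\sigma(\eta)=\sup\{[v]:v\in H_\perp,\ \|v\|_\eta\le1\}.
\]
If $v_n\in H_\perp$, $\|v_n\|_{\eta_n}\le1$ and $\eta_n\to+\infty$, every weak limit point of $v_n$ lies in $H_\perp\cap H_\infty=\{0\}$. By compactness, $\sigma(\eta)\to0$.

\begin{proposition}\label{PropRed}
For $\eta$ large enough and $a,a'\in\C^J$, the following holds.\\
1) We have $\rho_\eta(a)\le C\sigma(\eta)|a|$. There is $m\in\cM$ such that $\nu_a=\mu_a+\mu_m$ satisfies $\|\nu_a\|_*\le\sqrt2\rho_\eta(a)$ and $T(\mu_{m'},\nu_a)=0$ for all $m'\in\cM$.\\
2) We have $u_a^\eta=u_a^\infty+m_1+h+v$ with $m_1\in\cM$, $h\in H_\infty$, $v\in H_\perp$, $\|h;H\|\le C\|v\|_\eta$ and $\|v\|_\eta\le C\rho_\eta(a)$.\\
3) We have $|a'\cdot(\bS^\eta-\bS^\infty)a-iT(\mu_{a'},\nu_a)|\le C\sigma(\eta)^2\rho_\eta(a)\rho_\eta(a')$.
\end{proposition}
\begin{proof}
1) The functional $\mu_a$ vanishes on $H_\infty$ and equals $-i\ell_a+\fk(u_a^\infty,\cdot)$ on $H_\perp$. This gives the first bound. Let $H_\circ=\{v\in H_\perp:\mu_m(v)=0\ \forall m\in\cM\}$. This space is stable under conjugation, and $|\mu_a(\phi)|\le\rho_\eta(a)\|\phi\|_\eta$ on it. By (\ref{Coer}), there is $v_a\in H_\circ$ with $\fa_\eta(v_a,\phi)=\mu_a(\phi)$ on $H_\circ$, and $\|v_a\|_\eta\le\sqrt2\rho_\eta(a)$. The functional $\nu_a=\fa_\eta(v_a,\cdot)$ coincides with $\mu_a$ on $H_\circ\oplus H_\infty=\bigcap_m\ker\mu_m$. So it has the form $\mu_a+\mu_m$. Finally $T(\mu_{m'},\nu_a)=\mu_{m'}(v_a)=0$.

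2) Let $H'$ be the orthogonal complement of $\cM$ in $H_\infty$. By symmetry and the Fredholm alternative, $\fb_0$ defines an isomorphism from $H'$ onto its dual. The difference $e=u_a^\eta-u_a^\infty$ satisfies $\fb_\eta(e,\cdot)=\mu_a$. Write $e=m_1+h+v$ with $h\in H'$, and test this equation on three spaces. On $\cM$, we get $v\in H_\circ$. On $H'$, we get $\fb_0(h,\cdot)=\fk(v,\cdot)$, so that $\|h;H\|\le C[v]\le C\sigma\|v\|_\eta$. On $H_\circ$, we get $\fa_\eta(v-v_a,\cdot)=\fk(v+h,\cdot)$. Hence $\|v-v_a\|_\eta\le C\sigma^2\|v\|_\eta$, and $\|v\|_\eta\le2\|v_a\|_\eta$ for large $\eta$.

3) We have $\fb_0(u_{a'}^\infty,e)=\fb_\eta(e,u^\infty_{a'})=\mu_a(u^\infty_{a'})=0$. Thus
\[
a'\cdot(\bS^\eta-\bS^\infty)a=\ell_{a'}(e)=i\mu_{a'}(e)=i\mu_{a'}(v).
\]
It remains to replace $v$ by $v_a$, using that $v-v_a\in H_\circ$.
\end{proof}

\begin{remark}\label{RkComplex}
Estimates (\ref{Coer}) remain true if $-i\eta$ is replaced in $\fa_\eta$ by any $\zeta\in\C$ with $\Re e\,\zeta\ge0$ and $|\zeta|=\eta$. So the proof applies to these $\zeta$. For $a=0$ it gives $v=h=0$, and then $\mu_{m_1}=0$, so the problem is uniquely solvable for large $|\zeta|$. Its scattering matrix $\bS(\zeta)$ is symmetric, bounded and holomorphic. Conjugating the equation gives $\bS(\zeta)^*\,\bS(\overline\zeta)=\bI$.
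\end{remark}

\section{Asymptotic of the scattering matrix for large $\eta$}\label{SecMain}

We begin with the order of magnitude. The energy of the limit field within one skin depth of the inclusion is
\[
\mathcal{E}_\eta(a)=\min_{m\in\cM}\int_{\dist(x,\cO)<\eta^{-1/2}}|\nabla(u_a^\infty+m)|^2\,dx.
\]

\begin{theorem}\label{ThOrder}
1) For any inclusion, $\bS^\eta\to\bS^\infty$ and $\|\bS^\eta-\bS^\infty\|\asymp\max_{|a|=1}\rho_\eta(a)^2$.\\
2) Under (H1), $\mathcal{A}_\eta(a)\asymp\rho_\eta(a)^2\asymp\mathcal{E}_\eta(a)$. In particular, $\|\bS^\eta-\bS^\infty\|\asymp\max_{|a|=1}\mathcal{E}_\eta(a)$.
\end{theorem}

Now assume (H2), and let $ds$ denote $\mathscr{H}^{d-1}$ on $\Gamma$. Let $\cN_2$ be the space of $u\in\cN$ such that $\mu_u=g_u\,ds$ with $g_u\in L^2(\Gamma)$. For Lipschitz $\cO$, we have $g_u=-\partial_nu$, where $n$ points into $\cO$. When the $u_j^\infty$ can be chosen in $\cN_2$, we make them unique by requiring
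\begin{equation}\label{Norm}
\int_\Gamma b^{-1/2}g_{u_j^\infty}\,\overline{g_m}\,ds=0\qquad\forall m\in\cM\cap\cN_2,
\end{equation}
and we define the positive definite Hermitian matrix $\bE_{jk}=\int_\Gamma b^{-1/2}g_{u_j^\infty}\,\overline{g_{u_k^\infty}}\,ds$. For smooth data these are the conventions of \cite{CHNT}. Condition (\ref{Norm}) is stable under conjugation, so a comparison of incoming amplitudes gives
\begin{equation}\label{Conj}
u_k^\infty=\sum_{p<J}s^\infty_{kp}\,\overline{u_p^\infty},\qquad\mbox{and so}\qquad\int_\Gamma b^{-1/2}g_{u_j^\infty}\,g_{u_k^\infty}\,ds=(\bE\bS^\infty)_{jk}.
\end{equation}

\begin{theorem}\label{ThLip}
Assume (H2). If all the $u_j^\infty$ can be chosen in $\cN_2$, then (\ref{Old}) holds with $\tilde\bS^\eta=o(\eta^{-1/2})$. Otherwise $\eta^{1/2}\|\bS^\eta-\bS^\infty\|\to+\infty$. When $\cO$ is Lipschitz, the first case always occurs.
\end{theorem}

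Next assume (H3). Set $\gamma_P=\pi/\vartheta_P$ and let $\mathcal{P}_+$ be the set of convex vertices of $\cO$, that is those with $\gamma_P\in(1/2,1)$. Let $\gamma_*$ be the smallest of these exponents, with $\gamma_*=1$ if $\mathcal{P}_+=\emptyset$. Use polar coordinates at $P$ in which the complement of $\cO$ is $|\theta|<\vartheta_P/2$. Every $u\in\cN$ satisfies $u=A_P(u)\,r^{\gamma_P}\cos(\gamma_P\theta)+o(r^{\gamma_P})$ there. We put $\mathbb{F}^P_{jk}=A_P(u_j^\infty)\overline{A_P(u_k^\infty)}$.

\begin{theorem}\label{ThCorner}
Assume (H3). With $\tau=e^{i\pi/4}(\lambda\eta)^{-1/2}$, we have
\begin{equation}\label{New}
\bS^\eta=\bS^\infty+i\Big(\tau\,\bE-\sum_{P\in\mathcal{P}_+}\Lambda(\vartheta_P)\,b(P)^{-\gamma_P}\,\tau^{2\gamma_P}\,\mathbb{F}^P\Big)\bS^\infty+\hat\bS^\eta.
\end{equation}
The constant $\Lambda(\vartheta)$, given by (\ref{Lambda}), depends only on the angle and is positive for all $\vartheta\in(\pi,2\pi)$. If $\mathcal{P}_+=\emptyset$ or $\cM=\{0\}$, then $\|\hat\bS^\eta\|\le C\eta^{-1}$. In all cases, $\|\hat\bS^\eta\|\le C(\eta^{-1}+\eta^{1/2-2\gamma_*})$.
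\end{theorem}

Since $\gamma_*>1/2$, the last bound is smaller than the order $\eta^{-\gamma_*}$ of the leading corner term. For a $\mathscr{C}^{1,1}$ inclusion in any dimension, the sum is empty and (\ref{Old}) holds with $\tilde\bS^\eta=O(\eta^{-1})$.

\begin{theorem}\label{ThOpt}
1) Under (H3), the remainder $\hat\bS^\eta$ is never $o(\eta^{-1})$.\\
2) Assume (H3) and let $\cO$ be a convex polygon. For all small $\lambda>0$, the remainder in (\ref{Old}) satisfies $\|\tilde\bS^\eta\|\asymp\eta^{-\gamma_*}$. For a rectangle, this is $\eta^{-2/3}$.\\
3) Fix $\Om\subset\R^d$ and a small enough $\lambda>0$. For every positive function $\varpi$ tending to $0$ at infinity, there is a Lipschitz inclusion, with $b=1$ on $\cO$, for which $\tilde\bS^\eta$ is not $O(\varpi(\eta)\eta^{-1/2})$.
\end{theorem}

\section{Justification of asymptotics for rough inclusions}\label{SecRough}

\subsection{Order of the absorption}

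Assume (H1) and let $t$ be small. Cover $\cV_t$ by balls of radius $2t$ with bounded overlap and centres in $\overline\cO$. The set $\cO$ fills a fixed proportion of each ball $B$. Hence the $L^2(B)$ norm of an affine function is controlled by its $L^2(B\cap\cO)$ norm. The Poincar\'e inequalities in these balls then give
\begin{align}
\|\phi;L^2(\cV_t)\|&\le C\big(\|\phi;L^2(\cO)\|+t\|\nabla\phi;L^2(\cV_{2t})\|\big),\label{P1}\\
\|\phi;L^2(\cV_t)\|+t\|\nabla\phi;L^2(\cV_t)\|&\le C\big(\|\phi;L^2(\cO)\|+t^2\|\nabla^2\phi;L^2(\cV_{2t})\|\big).\label{P2}
\end{align}
Set $\psi_\eps=(1-2\eps^{-1}\dist(\cdot,\cO))_+$. From (\ref{P1}) we get
\begin{equation}\label{Cut}
\|\nabla(\psi_\eps\phi);L^2(\Om_1)\|+\eps^{-1}\|\psi_\eps\phi;L^2(\Om_1)\|\le C\|\phi\|_\eta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThOrder}]
1) Since $T(\mu_{a'},\nu_a)=T(\nu_{a'},\nu_a)$, Proposition \ref{PropRed} gives the upper bound and the convergence. For the lower bound, take $a'=\overline{\bS^\infty a}$. Then $\rho_\eta(a')=\rho_\eta(a)$, and $T(\mu_{a'},\nu_a)$ is the conjugate of $\nu_a(\overline{v_a})=\fa_\eta(v_a,\overline{v_a})$. By (\ref{Coer}), its modulus is at least $2^{-1/2}\|\nu_a\|_*^2\ge2^{-1/2}\rho_\eta(a)^2$. We conclude with item 3) of Proposition \ref{PropRed}.

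2) Write $U=u_a^\eta=u_a^\infty+m_1+h+v$ as in Proposition \ref{PropRed}. Since $U=v$ on $\cO$, we have $\mathcal{A}_\eta(a)\le2\|v\|_\eta^2\le C\rho_\eta(a)^2$. Formula (\ref{Flux}) with $\psi=\psi_\eps$, together with (\ref{P1}) and (\ref{Cut}), gives $\|\mu_u\|_*\le C\|\nabla u;L^2(\cV_\eps)\|$ for $u\in\cN$. So $\rho_\eta(a)^2\le C\mathcal{E}_\eta(a)$.

It remains to prove $\mathcal{E}_\eta(a)\le C\mathcal{A}_\eta(a)$. Consider the map $(\phi,a)\mapsto(\fb_0(\phi,\cdot)+i\ell_a,\,\phi|_\cO)$ from $H\times\C^J$ to $H^*\times L^2(\cO)$. It is bounded below up to a compact term, and it is injective by unique continuation. Hence it is bounded below. Applied to $(U,a)$, this yields $\|U;H\|\le C\eta\|U;L^2(\cO)\|$. Interior regularity for (\ref{Pb}) then gives $\|\nabla^2U;L^2(\cV_{2\eps})\|\le C\eta\|U;L^2(\cO)\|$. By (\ref{P2}),
\[
\eps^{-1}\|U;L^2(\cV_\eps)\|+\|\nabla U;L^2(\cV_\eps)\|\le C\eps^{-1}\|U;L^2(\cO)\|\le C\mathcal{A}_\eta(a)^{1/2}.
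\]
Now $v$ is the orthogonal projection of $\psi_\eps U$ on $H_\perp$, so $\|v\|_\eta\le\|\psi_\eps U\|_\eta\le C\mathcal{A}_\eta(a)^{1/2}$. The same bound holds for $\|h;H\|$. Since $u_a^\infty+m_1=U-h-v$, the claim follows.
\end{proof}

\subsection{A boundary layer without curvilinear coordinates}

Assume (H2). We use three classical facts.

First, $\cO$ has finite perimeter and $\Gamma$ is its essential boundary. So $\Gamma$ is countably rectifiable, it has an inner unit normal $n$ almost everywhere, and the Gauss--Green formula holds \cite[\S3.5]{AFP}.

Second, the relative isoperimetric inequality gives $\mathscr{H}^{d-1}(\Gamma\cap B(x,t))\ge ct^{d-1}$ for $x\in\Gamma$, $t<1$. For a compact rectifiable set with this property, $|\{\dist(\cdot,\Gamma)<t\}|/(2t)\to\mathscr{H}^{d-1}(\Gamma)$ as $t\to0$ \cite[Thm.\,2.104]{AFP}.

Third, the upper bound in (H2) implies $\int_\Gamma|f|\,ds\le C\int|\nabla f|\,dx$ for Lipschitz $f$ with compact support \cite[\S4.9]{Zie}. Take $f=|\psi_\eps\phi|^2$ and use (\ref{Cut}). By density, traces are defined on $H$ and
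\begin{equation}\label{Trace}
\|\phi;L^2(\Gamma)\|\le C\eps^{1/2}\|\phi\|_\eta.
\end{equation}

\begin{lemma}\label{LemMink}
Let $c>0$ and $d\pi_\eps=c\,\eps^{-1}e^{-c\delta/\eps}\one_\cO\,dx$. Then $\pi_\eps$ converges weakly to $ds$ as $\eps\to0$. Moreover, for every real smooth field $X$ with compact support and $|X|\le1$,
\[
\limsup_{\eps\to0}\int|X-\nabla\delta|^2\,d\pi_\eps\le2\int_\Gamma(1-X\cdot n)\,ds.
\]
\end{lemma}
\begin{proof}
The Gauss--Green formula for $Xe^{-c\delta/\eps}$ gives $\int X\cdot\nabla\delta\,d\pi_\eps\to\int_\Gamma X\cdot n\,ds$. Replace $X$ by $\psi X$ with $\psi\ge0$ smooth, and let $X$ approach $n$ in $L^1(\Gamma)$. We obtain $\liminf\int\psi\,d\pi_\eps\ge\int_\Gamma\psi\,ds$. The same holds for the measures defined in the same way on the other side of $\Gamma$. By the second fact above, the sum of the two total masses tends to $2\mathscr{H}^{d-1}(\Gamma)$. So the mass of $\pi_\eps$ tends to $\mathscr{H}^{d-1}(\Gamma)$, and weak convergence follows. Finally $|\nabla\delta|=1$ a.e.\ in $\cO$, so $|X-\nabla\delta|^2\le2(1-X\cdot\nabla\delta)$.
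\end{proof}

Suppose that $b$ is Lipschitz on $\overline\cO$. Given a real field $X$ with $|X|\le1$, we define
\begin{equation}\label{DefD}
\begin{gathered}
D\phi=\nabla\phi+\eps^{-1}\one_\cO\,\kappa X\phi,\qquad Q=\one_\cO\big(\eps^{-1}\dive(\kappa X)+\eps^{-2}\kappa^2(1-|X|^2)\big),\\
\fd(w,\phi)=\int(Dw\cdot D\phi+Qw\phi)\,dx.
\end{gathered}
\end{equation}
For $w$ vanishing near $z=1$, the Gauss--Green formula for $\kappa Xw\phi$ gives
\begin{equation}\label{Square}
\fa_\eta(w,\phi)=\eps^{-1}\int_\Gamma\kappa\,X\cdot n\,w\phi\,ds+\fd(w,\phi).
\end{equation}
Let $p=e^{-\kappa\delta/\eps}$ in $\cO$ and $p=1$ outside. For $w=\eps Gp$, the large terms of $Dw$ cancel when $X$ is close to $\nabla\delta$:
\begin{equation}\label{Dw}
\begin{aligned}
Dw&=p\,\big(\eps\nabla G+\one_\cO\,G\,(\kappa(X-\nabla\delta)-\delta\nabla\kappa)\big),\\
Qw&=\one_\cO\,p\,G\,\big(\dive(\kappa X)+\eps^{-1}\kappa^2(1-|X|^2)\big).
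\end{aligned}
\end{equation}
We shall use that $(1+\delta/\eps)|p|\le Ce^{-c\delta/\eps}$ and $1-|X|^2\le2|X-\nabla\delta|$ in $\cO$.

\begin{lemma}\label{LemLim}
Assume (H2). Let $u_\eta\in\cN$ satisfy $\|\mu_{u_\eta}\|_*\le C\eps^{1/2}$ along a sequence $\eta\to+\infty$. Then a subsequence converges to some $u\in\cN_2$, and along it
\[
\eps^{-1}T(g\,ds,\mu_{u_\eta})\to\int_\Gamma\kappa^{-1}g\,g_u\,ds\qquad\forall g\in L^2(\Gamma).
\]
\end{lemma}
\begin{proof}
Let $G\in\mathscr{C}_0^\infty(\mathscr{R})$. The function $G(1-e^{-\delta/\eps})$ vanishes outside $\cO$, so $\mu_{u_\eta}(G)=\mu_{u_\eta}(Ge^{-\delta/\eps})$. Lemma \ref{LemMink} gives $\limsup\eps\|Ge^{-\delta/\eps}\|_\eta^2\le C\|G;L^2(\Gamma)\|^2$. Hence
\[
\limsup|\mu_{u_\eta}(G)|\le C\|G;L^2(\Gamma)\|.
\]
Finitely many of the forms $u\mapsto\mu_u(G)$ separate the points of $\cN$. So $u_\eta$ is bounded, and its limit points belong to $\cN_2$ by the Riesz theorem.

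If $b$ is changed into a nearby $\tilde b$, the resolvent identity shows that $T(\mu,\mu')$ changes by at most $C\sup|b-\tilde b|\,\|\mu\|_*\|\mu'\|_*$. In view of (\ref{Trace}), we may therefore suppose that $b$ is Lipschitz. Take $X$ as in Lemma \ref{LemMink}, $w=\eps Gp$ and $R=\fa_\eta(w,\cdot)-g\,ds$. By (\ref{Square}) and (\ref{Dw}),
\[
\begin{gathered}
R(\phi)=\int_\Gamma(\kappa G\,X\cdot n-g)\phi\,ds+\fd(w,\phi),\\
|Dw|+\eps|Qw|\le C_{G,X}\,\eps+C\,\one_\cO\,|G|\,|X-\nabla\delta|\,e^{-c\delta/\eps}.
\end{gathered}
\]
From (\ref{Trace}) and Lemma \ref{LemMink}, we deduce
\begin{equation}\label{Res}
\limsup\eps^{-1}\|R\|_*^2\le C\|\kappa G-g;L^2(\Gamma)\|^2+C\sup|G|^2\int_\Gamma(1-X\cdot n)\,ds.
\end{equation}
On the other hand, $T(g\,ds,\mu_{u_\eta})=\eps\mu_{u_\eta}(G)-T(R,\mu_{u_\eta})$ and $\mu_{u_\eta}(G)\to\int_\Gamma g_uG\,ds$. Choose first $G$ close to $g/\kappa$ in $L^2(\Gamma)$, and then $X$ close to $n$ in $L^1(\Gamma)$. The right-hand side of (\ref{Res}) becomes arbitrarily small, which proves the lemma.
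\end{proof}

\begin{proof}[Proof of Theorem \ref{ThLip}]
Let $e_j$ be the canonical basis of $\C^J$. Suppose that $\eta^{1/2}\|\bS^\eta-\bS^\infty\|$ is bounded along a sequence. By Theorem \ref{ThOrder}, $\rho_\eta(e_j)\le C\eps^{1/2}$ along it. Lemma \ref{LemLim} then provides an element of $\cN_2$ in $u_j^\infty+\cM$.

Conversely, let the $u_j^\infty\in\cN_2$ satisfy (\ref{Norm}). By (\ref{Trace}), $\rho_\eta(e_j)\le C\eps^{1/2}$. Proposition \ref{PropRed} gives
\[
s^\eta_{jk}-s^\infty_{jk}=iT(\mu_{e_j},\nu_{e_k})+o(\eps),\qquad\|\nu_{e_k}\|_*\le C\eps^{1/2}.
\]
By Lemma \ref{LemLim}, every sequence has a subsequence along which $\eps^{-1}T(\mu_{e_j},\nu_{e_k})$ tends to $\int_\Gamma\kappa^{-1}g_{u_j^\infty}(g_{u_k^\infty}+g_m)\,ds$ for some $m\in\cM\cap\cN_2$. The term with $g_m$ vanishes by (\ref{Norm}). With (\ref{Conj}), this proves (\ref{Old}).

For the last assertion we use a theorem of Ne\v{c}as \cite[Thm.\,4.24]{McL}: if $\Xi$ is a bounded Lipschitz open set, $U\in H^1_0(\Xi)$ and $\Delta U\in L^2(\Xi)$, then
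\begin{equation}\label{Necas}
\|\partial_nU;L^2(\partial\Xi)\|\le C\|\Delta U;L^2(\Xi)\|.
\end{equation}
We apply it in a large ball deprived of $\overline\cO$, after multiplying $u\in\cN$ by a cut-off function equal to $1$ near $\overline\cO$. This gives $\cN_2=\cN$.
\end{proof}

\section{Boundary layer near a corner}\label{SecCorner}

Fix $\vartheta\in(\pi,2\pi)$, $\gamma=\pi/\vartheta$ and a constant $\kappa$ with $\Re e\,\kappa>0$. In this section $\eps=1$, the inclusion is the sector $K=\{\vartheta/2<|\theta|\le\pi\}$, and $\delta$ is the distance to its complement. Let $W=r^\gamma\cos(\gamma\theta)$ outside $K$ and $W=0$ in $K$. Then $\Delta W=\hat g\,ds$ with $\hat g=\gamma r^{\gamma-1}$ on $\partial K$. We look for a solution of
\begin{equation}\label{Model}
-\Delta V+\kappa^2\one_KV=0\qquad\mbox{in }\R^2
\end{equation}
which behaves like $W$ at infinity. For $\kappa^2=-i\lambda b(P)$ and $\vartheta=3\pi/2$, this is the operator in the question raised in \cite{CHNT}.

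Let $\cH=\{\phi\in H^1_{\rm loc}(\R^2):\nabla\phi\in L^2(\R^2),\ \phi\in L^2(K)\}$ with its natural norm. The Poincar\'e inequality on circles gives $\|\phi/(1+r);L^2(\R^2)\|\le C\|\phi;\cH\|$. In particular, compactly supported functions are dense in $\cH$. Set
\[
\hat\fa(\phi,\psi)=\int_{\R^2}\nabla\phi\cdot\nabla\psi\,dx+\kappa^2\int_K\phi\psi\,dx.
\]
Then $\Re e\,(\overline\kappa\,\hat\fa(\phi,\overline\phi))\ge c\|\phi;\cH\|^2$, so $\hat\fa$ defines an isomorphism from $\cH$ onto $\cH^*$.

Take $X=\psi_0(\delta/r)\nabla\delta$, where $\psi_0$ is smooth, takes values in $[0,1]$, equals $1$ near $0$ and has small support. Then
\begin{equation}\label{FieldX}
X=n\mbox{ on the boundary},\qquad|X|\le1,\qquad|\nabla X|\le C/r,\qquad|X-\nabla\delta|\le C\delta/r.
\end{equation}
Let $\hat\fd$ be the corresponding form (\ref{DefD}). Identity (\ref{Square}) remains valid because $\nabla X\in L^q_{\rm loc}$ for $q<2$. Let $\xi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,+\infty)$. We define
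\[
\hat G=\frac{\gamma r^{\gamma-1}}{\kappa}\ \mbox{ in }K,\qquad\hat G=\frac{\gamma r^{\gamma-1}\cos((1-\gamma)\theta)}{\kappa\sin(\vartheta/2)}\ \mbox{ outside }K,\qquad\hat w=\xi(r)\,\hat G\,e^{-\kappa\delta}.
\]
The function $\hat G$ is continuous across $\partial K$ and harmonic outside $\overline K$. By (\ref{Dw}),
\begin{equation}\label{HatDecay}
|D\hat w|+|Q\hat w|\le C(1+r)^{\gamma-2}e^{-c\delta}.
\end{equation}
Since $1/2<\gamma<1$, the functional $\hat R(\phi)=\hat\fd(\hat w,\phi)-\int_{\partial K}(1-\xi)\hat g\phi\,ds$ is bounded on $\cH$. For compactly supported $\phi$, it equals $\hat\fa(\hat w,\phi)-\int_{\partial K}\hat g\phi\,ds$. Let $Z\in\cH$ solve $\hat\fa(Z,\cdot)=\hat R$. By uniqueness, $Z$ is even in $\theta$. The corner layer is
\[
V=W+\hat w-Z.
\]
It is the only solution of (\ref{Model}) in $W+\hat w+\cH$.

On $\hat w+\cH$ we define the renormalized energy
\[
\cJ(w)=-\kappa\int_{\partial K}(w-\hat g/\kappa)^2\,ds-\hat\fd(w,w).
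\]
All the integrals converge absolutely, by (\ref{HatDecay}) and because $|Q|\le C(1+1/r)$. From (\ref{Square}) we get
\begin{equation}\label{Jquad}
\cJ(\hat w+\phi)=\cJ(\hat w)-2\hat R(\phi)-\hat\fa(\phi,\phi)\qquad\forall\phi\in\cH.
\end{equation}
So $\cJ$ has the single critical point $\hat w-Z$, with critical value $\cJ(\hat w)+\hat\fa(Z,Z)$.

To express this value, set $h=1/\sin(\vartheta/2)$ and let $\mathbf{e}$ be the unit vector in the direction $\theta=0$. Each $x\in K$ is written uniquely as $x=x'-th\mathbf{e}$ with $x'\in\partial K$ and $t>0$. We have $t=\delta(x)$ and $dx=ds(x')\,dt$. Define
\[
F(s)=\int_0^{+\infty}\Im m\,\big(s+th\,e^{i\vartheta/2}\big)^\gamma\,e^{-t}\,dt,\qquad f(x)=e^{-\delta(x)}\big(F(|x'|)-\gamma|x'|^{\gamma-1}\big).
\]
We shall see that $f\in L^2(K)$, and we put
\begin{equation}\label{Lambda}
\Lambda(\vartheta)=\min_{\phi\in\cH}\ \int_{\R^2}|\nabla\phi|^2dx+\int_K|\phi-f|^2dx.
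\end{equation}

\begin{proposition}\label{PropCorner}
1) If $\arg\kappa=-\pi/4$, then
\[
\int_{\R^2}\big((1+r)|\nabla Z|^2+(1+r)^{-1}|Z|^2\big)\,dx+\int_K(1+r)|Z|^2\,dx<+\infty.
\]
2) We have $\cJ(\hat w)+\hat\fa(Z,Z)=-\Lambda(\vartheta)\,\kappa^{-2\gamma}$ and $\Lambda(\vartheta)>0$.
\end{proposition}
The proof is given in the Appendix.

\section{Justification of asymptotics for smooth inclusions and polygons}\label{SecPoly}

We assume (H3) and start with the two ingredients required by Proposition \ref{PropRed}.

\begin{lemma}\label{LemSigma}
We have $\sigma(\eta)\le C\eps^{1/2}$.
\end{lemma}
\begin{proof}
Let $v\in H_\perp$. Let $\psi\in H_\infty$ solve $\fa_0(\psi,\phi)=\int\overline v\phi\,dx+\sum_{j<J}\overline{v^{(j)}}\phi^{(j)}$ for all $\phi\in H_\infty$. Then $\|\psi;H\|\le C[v]$ and $-\Delta\psi=\overline v$ outside $\overline\cO$. So (\ref{Necas}) gives $\|\partial_n\psi;L^2(\Gamma)\|\le C[v]$. By Green's formula,
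\[
0=\fa_0(\psi,v)=[v]^2-\|v;L^2(\cO)\|^2+\int_\Gamma v\,\partial_n\psi\,ds.
\]
With (\ref{Trace}), this gives $[v]^2\le C\eps^{1/2}[v]\,\|v\|_\eta$.
\end{proof}

\begin{proposition}\label{PropT}
For $u,u'\in\cN$,
\[
T(\mu_u,\mu_{u'})=\tau\int_\Gamma b^{-1/2}g_ug_{u'}\,ds-\sum_{P\in\mathcal{P}_+}\Lambda(\vartheta_P)\,b(P)^{-\gamma_P}\tau^{2\gamma_P}A_P(u)A_P(u')+O(\eps^2).
\]
\end{proposition}
\begin{proof}
We write $g=g_u$ and $A_P=A_P(u)$. Primes refer to $u'$, and we drop the index $P$ when one vertex is considered.\\

\noindent$1^\circ$. Approximate solution. Fix a small $r_0$ such that the discs $B(P,4r_0)$ are disjoint, lie in $\mathscr{R}$ and meet $\cO$ along sectors. Set $B_P=B(P,r_0)$ and $r=\min(r_0,\dist(x,\mathcal{P}))$, with $r=r_0$ if there is no vertex. The function $\delta$ is $\mathscr{C}^{1,1}$ near the regular part of $\Gamma$. So, if the support of $\psi_0$ is small enough, the field $X=\psi_0(\delta/r)\nabla\delta$ satisfies (\ref{FieldX}).

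Away from the vertices, $u$ is $H^2$ up to $\Gamma$, so $g/\kappa$ is locally the trace of an $H^1$ function. Near a vertex, $u$ is a series of the functions $J_{l\gamma}(\sqrt\lambda\,r)\sin(l\gamma(\theta+\vartheta/2))$, $l\ge1$. This gives
\[
u=A\,r^\gamma\cos(\gamma\theta)+\tilde A\,r^{2\gamma}\sin(2\gamma\theta)+O(r^{\min(3\gamma,\gamma+2)}),
\]
and this expansion can be differentiated twice. Say that a function $G$ has order $s$ if $|G|+r|\nabla G|\le Cr^s$ in $B_P$. We can choose $G$ with compact support in $\mathscr{R}$, of class $H^1$ away from the vertices, with $\kappa G=g$ on $\Gamma$, and with the following form in $B_P$. If $\gamma>1$, then $G$ has order $\gamma-1>0$. If $\gamma<1$, then
\[
G=A\,\hat G+{\rm const}\cdot r^{2\gamma-1}\sin\theta+G_1,
\]
where $\hat G$ is the function of Section \ref{SecCorner} for the constant $\kappa(P)$, and $G_1$ has order $1/2$. Here we used $3\gamma-1>1/2$, $\gamma>1/2$ and $\kappa=\kappa(P)+O(r)$, and we extended the remainder from the two sides by interpolation in $\theta$.

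Put $\xi_\eps=\xi(r/\eps)$ and $w=\eps\,\xi_\eps Gp$. By (\ref{Square}), the residual $R=\fa_\eta(w,\cdot)-g\,ds$ is
\begin{equation}\label{Rformula}
R(\phi)=\int\big(Dw\cdot\nabla\phi+(\eps^{-1}\one_\cO\,\kappa X\cdot Dw+Qw)\phi\big)\,dx-\int_\Gamma(1-\xi_\eps)g\phi\,ds.
\end{equation}
Identity (\ref{Stat}) becomes
\begin{equation}\label{Tsplit}
\begin{gathered}
T(\mu_u,\mu_{u'})=\eps\int_\Gamma\kappa^{-1}gg'\,ds-N+T(R,R'),\\
N=\fd(w,w')+\eps\int_\Gamma(1-\xi_\eps)^2\kappa^{-1}gg'\,ds.
\end{gathered}
\end{equation}

\noindent$2^\circ$. Size of the terms. Outside the discs $B_P$, (\ref{Dw}) gives $|Dw|\le C\eps(|G|+|\nabla G|)$ and $|Qw|+\eps^{-1}|w|\le C|G|e^{-c\delta/\eps}$. In that region, $\int_\cO|G|^2e^{-c\delta/\eps}dx\le C\eps$ by the trace inequality on the surfaces parallel to $\Gamma$. So the region contributes $O(\eps^2)$ to $N$ and $O(\eps)$ to $\|R\|_*$. If there is no vertex, the proof ends here.

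In $B_P$, consider the quantities which enter (\ref{Rformula}) and (\ref{Tsplit}). We call them \emph{data of order $s$} if they obey
\begin{equation}\label{Order}
\begin{gathered}
|g|+|g/\kappa|\le Cr^s,\qquad|w|\le C\eps r^se^{-c\delta/\eps},\\
|Dw|+\one_\cO|\kappa X\cdot Dw|\le C\eps r^{s-1},\qquad|Qw|\le Cr^{s-1}e^{-c\delta/\eps}\one_\cO,
\end{gathered}
\end{equation}
and if those built from $w$ vanish for $r<\eps$. By (\ref{Dw}) and (\ref{FieldX}), a function $G$ of order $s$ produces data of order $s$. The integral of $e^{-c\delta/\eps}\one_\cO$ over a circle centred at $P$ is $O(\eps)$. Integration in polar coordinates, with (\ref{Trace}) for the boundary term of $R$, then gives two rules.
\begin{itemize}
\item[(a)] Data of orders $s,s'$ with $s+s'>0$ contribute $O(\eps^2)$ to $N$.
\item[(b)] Data of order $s>0$ contribute $O(\eps)$ to $\|R\|_*$.
\end{itemize}
This settles the vertices with $\gamma>1$.

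Let $\gamma<1$. Replacing $\kappa$ by $\kappa(P)$ changes $p$ by $O(re^{-c\delta/\eps})$ and removes the terms with $\nabla\kappa$. So it changes data of order $s$ by data of order $s+1$. The data in $B_P$ are therefore the sum of three parts:
\begin{itemize}
\item $A$ times the data of the model function $\eps^\gamma\hat w((x-P)/\eps)$, which are even in $\theta$ and of order $\gamma-1$;
\item data of order $2\gamma-1$ which are odd in $\theta$;
\item data of order $1/2$.
\end{itemize}
In $N$, the products of the first two parts integrate to zero by parity. All the other products, except the first part with itself, fall under (a). The model data satisfy (\ref{Order}) in the whole plane, with $r=|x-P|$. Extending their integral outside $B_P$ thus costs $C\eps^2\int_{r_0}^{\infty}r^{2\gamma-3}dr=O(\eps^2)$. After scaling, we find
\begin{equation}\label{Nasy}
-N=\sum_{P\in\mathcal{P}_+}A_PA_P'\,\eps^{2\gamma_P}\cJ(\hat w)+O(\eps^2).
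\end{equation}

\noindent$3^\circ$. The term $T(R,R')$. For $P\in\mathcal{P}_+$, let $Z_P=\eps^\gamma Z((x-P)/\eps)$. Let $\hat\fa_P$ and $\hat R_P$ be the rescaled versions of $\hat\fa$ and $\hat R$. Then $\hat\fa_P(Z_P,\cdot)=\hat R_P$ and $\hat\fa_P(Z_P,Z_P)=\eps^{2\gamma}\hat\fa(Z,Z)$. With $\varrho=|x-P|+\eps$ and $K$ placed at $P$, Proposition \ref{PropCorner} gives
\begin{equation}\label{Weight}
\int_{\R^2}\big(\varrho|\nabla Z_P|^2+\varrho^{-1}|Z_P|^2+\eps^{-2}\one_K\,\varrho|Z_P|^2\big)\,dx\le C\eps^{2\gamma+1}.
\end{equation}
Let $\chi_P$ be a radial cut-off function, supported in $B_P$ and equal to $1$ near $P$. Set $Y=\sum_{\mathcal{P}_+}A_P\chi_PZ_P$. We have
\[
\fa_\eta(\chi_PZ_P,\phi)-\hat R_P(\chi_P\phi)=\int\nabla\chi_P\cdot(Z_P\nabla\phi-\phi\nabla Z_P)\,dx+\eps^{-2}\int_K(\kappa^2-\kappa(P)^2)\chi_PZ_P\phi\,dx.
\]
By (\ref{Weight}), this is $O(\eps^{\gamma+1/2})\|\phi\|_\eta$. By (b), the functional $R-\sum A_P\hat R_P(\chi_P\,\cdot)$ has dual norm $O(\eps)$. Hence
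\begin{equation}\label{ResY}
\|\fa_\eta(Y,\cdot)-R\|_*\le C\eps.
\end{equation}
Estimate (\ref{Weight}) also gives $\fa_\eta(\chi_PZ_P,\chi_PZ_P)=\hat\fa_P(Z_P,Z_P)+O(\eps^{2\gamma+1})$.

Next we evaluate $R(\chi_PZ_P)$. The odd data give zero, because $\chi_PZ_P$ is even. For the data of order $1/2$, the Cauchy--Schwarz inequality and (\ref{Weight}) bound the volume terms by
\[
C\eps\Big(\int_{\eps<r<r_0}r^{-2}dx\Big)^{1/2}\eps^{\gamma+1/2}\le C\eps^{\gamma+3/2}|\ln\eps|^{1/2}.
\]
Their boundary term is at most $C\eps\cdot\eps^{1/2}\|\chi_PZ_P\|_\eta\le C\eps^{\gamma+3/2}$. Similarly $\hat R_P((1-\chi_P)Z_P)=O(\eps^{\gamma+3/2})$. Since $\gamma>1/2$, we obtain
\[
R(\chi_PZ_P)=A_P\,\hat\fa_P(Z_P,Z_P)+O(\eps^2).
\]
Now apply (\ref{Stat}) to $R,R'$ with the approximate solutions $Y,Y'$. In view of (\ref{ResY}),
\[
T(R,R')=R(Y')+R'(Y)-\fa_\eta(Y,Y')+O(\eps^2)=\sum_{P\in\mathcal{P}_+}A_PA'_P\,\eps^{2\gamma_P}\hat\fa(Z,Z)+O(\eps^2).
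\]
Insert this and (\ref{Nasy}) in (\ref{Tsplit}). Item 2) of Proposition \ref{PropCorner} and the relation $\eps/\kappa=\tau b^{-1/2}$ give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThCorner}]
By Proposition \ref{PropRed}, Lemma \ref{LemSigma} and (\ref{Trace}),
\[
s^\eta_{jk}-s^\infty_{jk}=iT(\mu_{e_j},\mu_{e_k})+iT(\mu_{e_j},\mu_m)+O(\eps^2),
\]
where $m\in\cM$ satisfies $T(\mu_{m'},\mu_m)=-T(\mu_{m'},\mu_{e_k})$ for all $m'\in\cM$. By Proposition \ref{PropT}, the matrix of $T$ in a real basis of $\cM$ is $\tau$ times a positive definite matrix, up to $o(\eps)$. Moreover (\ref{Norm}) gives $T(\mu_{m'},\mu_{e_k})=O(\eps^{2\gamma_*})$. Hence $m=O(\eps^{2\gamma_*-1})$ and $T(\mu_{e_j},\mu_m)=O(\eps^{4\gamma_*-1})$. This term is absent if $\cM=\{0\}$, and it is $O(\eps^3)$ if $\mathcal{P}_+=\emptyset$. Finally we expand $T(\mu_{e_j},\mu_{e_k})$ by Proposition \ref{PropT} and use (\ref{Conj}), which also gives $A_P(u_j^\infty)A_P(u_k^\infty)=(\mathbb{F}^P\bS^\infty)_{jk}$.
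\end{proof}

\section{Optimality of the remainders}\label{SecOpt}

We prove the three items of Theorem \ref{ThOpt}.\\

\noindent$1^\circ$. The order $\eta^{-1}$. Use Remark \ref{RkComplex} and put $\tau=(\lambda\zeta)^{-1/2}$, so that $\tau$ is small and $|\arg\tau|\le\pi/4$. The physical problem corresponds to $\arg\tau=\pi/4$. The matrix $\mathbb{U}(\tau)=\bS(\zeta)(\bS^\infty)^{-1}$ is bounded and holomorphic, and $\mathbb{U}(\overline\tau)^*\,\mathbb{U}(\tau)=\bI$. Let $\Phi(\tau)$ be the matrix in parentheses in (\ref{New}). It satisfies $\Phi(\overline\tau)^*=\Phi(\tau)$ and $\Phi(\tau)=\tau\bE+o(\tau)$. Set
\[
\Psi(\tau)=\tau^{-2}\big(\mathbb{U}(\tau)-\bI-i\Phi(\tau)\big).
\]
Suppose that $\hat\bS^\eta=o(\eta^{-1})$, that is $\Psi\to0$ on the upper ray. On the lower ray we then have $\mathbb{U}(\tau)=(\bI-i\Phi(\tau)+o(\tau^2))^{-1}$, so $\Psi\to-\bE^2$. Since $\Psi=O(|\tau|^{-2})$, the Phragm\'en--Lindel\"of principle shows that $\Psi$ is bounded in the sector. But a bounded holomorphic function in a sector, continuous up to its sides, cannot have different limits along the two sides \cite[\S5.64]{Tit}. Thus $\bE^2=0$, which contradicts the positivity of $\bE$.\\

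\noindent$2^\circ$. Convex polygons. For small $\lambda$, we have $J=1$ and the form $\fa_0-\lambda\int u\phi$ is coercive on $H_\infty$. So $\cM=\{0\}$, and $u_0^\infty$ is a nonzero multiple of the real solution $U_\lambda\in H_\infty$ of
\[
\fa_0(U_\lambda,\phi)-\lambda\int_{\Om_1}U_\lambda\phi\,dx=\phi^{(0)}\qquad\forall\phi\in H_\infty,
\]
where we take $\varphi_0>0$. As $\lambda\to0$, $U_\lambda$ converges in $H$ to a function $U_0$. It extends to a harmonic function in $\Om\setminus\overline\cO$ which satisfies the homogeneous boundary conditions and equals $\varphi_0z+O(1)$ at infinity. By the maximum principle, $U_0>0$. Now $A_P(U_\lambda)$ is a positive multiple of $\int U_\lambda(r_0,\theta)\cos(\gamma_P\theta)\,d\theta$, which is therefore positive for small $\lambda$. Hence all the numbers $\mathbb{F}^P$ are positive. As $\Lambda>0$, the terms of (\ref{New}) with $\gamma_P=\gamma_*$ do not cancel.\\

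\noindent$3^\circ$. Lipschitz inclusions. Take $x_0$, $t_0$ with $B(x_0,3t_0)\subset\mathscr{R}$. Let $\mathscr{F}$ be the set of $1$-Lipschitz functions $f$ from the unit sphere to $[t_0,2t_0]$. It is compact for the uniform norm. Put $\cO_f=\{x_0+t\theta:|\theta|=1,\ 0\le t<f(\theta)\}$ and $b=\one_{\cO_f}$. Fix $\lambda<\lambda_1$ so small that $\Re e\,\fb_0(\phi,\overline\phi)$ is coercive on the functions vanishing in $B(x_0,t_0)$.

For fixed $\eta$, the number $\bS^\eta$ depends continuously on $f$. So do $u_0^\infty\in H$ and $\bS^\infty$. Indeed, let $f_l\to f$. The solutions are bounded and their weak limits vanish on $\cO_f$. The test functions vanishing near $\overline{\cO_f}$ are dense in the limit space and admissible for large $l$. This identifies the limit, and the energy identity gives strong convergence. Thus $E_\eta(f)=(\bS^\eta-\bS^\infty)/(i\tau\bS^\infty)$ is continuous on $\mathscr{F}$. By Theorem \ref{ThLip}, it converges pointwise to $\bE(f)$.

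Suppose that $E_\eta(f)-\bE(f)=O(\varpi(\eta))$ for every $f$. The closed sets
\[
\{f:|E_\eta(f)-E_{\eta'}(f)|\le k(\varpi(\eta)+\varpi(\eta'))\ \ \forall\eta,\eta'\ge k\},\qquad k=1,2,\dots,
\]
then cover $\mathscr{F}$. By Baire's theorem, the convergence is uniform on a nonempty open subset of $\mathscr{F}$, where $\bE$ is therefore continuous. This subset contains a smooth $f$ with $t_0<f<2t_0$ and $|\nabla f|<1$. Set
\[
f_l(\theta)=\min_{\theta'}\big(f(\theta')+\dist(\theta,\theta')\big),
\]
where $\theta'$ runs over a finite $1/l$-net of the sphere. Then $f_l\to f$ in $\mathscr{F}$ and $|\nabla f_l|=1$ almost everywhere. Let $X$ be a smooth field supported in $\mathscr{R}$, with $|X|\le1$ and $X=n$ on $\partial\cO_f$. The normal to $\partial\cO_{f_l}$ makes the angle $\arctan(1/f_l)$ with the radial line, while the normal to $\partial\cO_f$ makes the smaller angle $\arctan(|\nabla f|/f)$. Hence there is $q\in(0,1)$ such that $X\cdot n\le q$ on $\partial\cO_{f_l}$ for large $l$. Now Rellich's identity, which is valid on Lipschitz domains \cite{Ver}, reads for $u=u_0^\infty$
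\[
\int_\Gamma|\partial_nu|^2X\cdot n\,ds=\int_{\Om_1}\Big(2\,\Re e\sum_{j,k}\partial_jX_k\,\partial_ju\,\partial_k\overline u-(|\nabla u|^2-\lambda|u|^2)\dive X\Big)dx.
\]
Its right-hand side is continuous on $\mathscr{F}$. It equals $\bE(f)$ at $f$ and is at most $q\,\bE(f_l)$ at $f_l$. So $q\liminf\bE(f_l)\ge\bE(f)>0$, which contradicts the continuity of $\bE$ at $f$.\hfill$\square$

\section{Possible generalizations and open questions}\label{SecOpen}

$1^\circ$. Edges and curved sides. Theorem \ref{ThLip} covers Lipschitz polyhedra and polygons whose sides are curved up to the vertices. We have not computed the next term for them. In dimension three, one expects the constant $\Lambda$ to appear in an integral along the edges, in competition with terms coming from the vertices.\\

\noindent$2^\circ$. The corner constant. Formula (\ref{Lambda}) gives the sign of $\Lambda(\vartheta)$, and an upper bound for each choice of $\phi$. We do not know a closed form, even for the right angle.\\

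\noindent$3^\circ$. Rougher inclusions. In the second case of Theorem \ref{ThLip}, and for fractal inclusions, Theorem \ref{ThOrder} gives the order of $\bS^\eta-\bS^\infty$ but no geometric formula for its leading term. Without (H1), for instance at a cusp of $\cO$, we only have the description by $\rho_\eta$.

\section{Appendix}

We prove Proposition \ref{PropCorner}.\\

\noindent$1^\circ$. Decay of $Z$. Take a cut-off function on the unit circle which equals $1$ outside $K$ and is supported in an arc of length less than $2\pi$. The first Dirichlet eigenvalue of this arc exceeds $1/4$. So there are $q<1$ and $C$ such that
\[
\frac14\int_{-\pi}^{\pi}|\phi|^2d\theta\le q\int_{-\pi}^{\pi}|\partial_\theta\phi|^2d\theta+C\int_{|\theta|>\vartheta/2}|\phi|^2d\theta.
\]
For $1<L<M$, set $\varrho=\min(M,\max(L,r))^{1/2}$, $\mathbf{b}=\nabla\varrho/\varrho$ and $Y=\varrho Z\in\cH$. We have $|\mathbf{b}|\le\one_{r>L}/(2r)$. With norms taken in $L^2(\R^2)$, it follows that
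\[
\|\mathbf{b}Y\|^2\le q\|\nabla Y\|^2+CL^{-2}\|\one_KY\|^2.
\]
Write $\kappa^2=-i\beta$ with $\beta>0$. A direct computation gives
\[
I:=\hat\fa(Z,\varrho\overline Y)=\|\nabla Y\|^2-\|\mathbf{b}Y\|^2+2i\,\Im m\int\overline Y\,\mathbf{b}\cdot\nabla Y\,dx-i\beta\|\one_KY\|^2.
\]
For $t\in(0,1)$, we deduce
\[
\Re e\,I-t\,\Im m\,I\ge(1-t-(1+t)q)\|\nabla Y\|^2+(t\beta-CL^{-2})\|\one_KY\|^2.
\]
Choosing $t$ small and then $L$ large, we get $|I|\ge c\|Y;\cH\|^2$ uniformly in $M$.

On the other hand, $I=\hat R(\varrho\overline Y)$. Outside $K$, the function $\hat w$ is harmonic for $r>2$, and we integrate by parts there. With (\ref{HatDecay}), this gives
\[
|\hat R(\phi)|\le C\|\phi;H^1(B(0,2))\|+C\int_{\partial K}(1+r)^{\gamma-2}|\phi|\,ds+C\int_K(1+r)^{\gamma-2}e^{-c\delta}(|\nabla\phi|+|\phi|)\,dx.
\]
Since $\varrho^2\le C(1+r)$ and $\int_0^\infty(1+r)^{2\gamma-3}dr<+\infty$, we obtain $|I|\le C\|Y;\cH\|$ uniformly in $M$. So $Y$ is bounded in $\cH$, and so is $Y/(1+r)$ in $L^2(\R^2)$. Letting $M\to+\infty$ proves item 1).\\

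\noindent$2^\circ$. Dependence on $\kappa$. The critical value $\cJ(\hat w)+\hat\fa(Z,Z)$ is holomorphic for $\Re e\,\kappa>0$. For $t>0$, the map $w\mapsto t^{-\gamma}w(t\,\cdot)$ sends the space $\hat w+\cH$ for $\kappa$ onto the one for $t\kappa$, and it multiplies $\cJ$ by $t^{-2\gamma}$. So the critical value is a constant multiple of $\kappa^{-2\gamma}$. From now on we take $\kappa=1$.\\

\noindent$3^\circ$. An explicit profile. We average the Dirichlet solutions for the sectors parallel to $K$:
\[
V_*(x)=\int_0^{+\infty}W(x+th\mathbf{e})\,e^{-t}\,dt,\qquad w_*=V_*-W.
\]
For $x'\in\partial K$ and $t>0$, we have $W(x'+th\mathbf{e})=\Im m\,(|x'|+th\,e^{i\vartheta/2})^\gamma$. Also $\Delta W=\hat g\,ds$ and $dx=ds\,dt$. Hence $\Delta V_*=0$ outside $K$, while at $x=x'-th\mathbf{e}\in K$,
\[
V_*=e^{-t}F(|x'|),\qquad\Delta V_*=e^{-t}\hat g(|x'|).
\]
There is no singular part on $\partial K$. Therefore
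\begin{equation}\label{EqStar}
-\Delta w_*+\one_Kw_*=\hat g\,ds+\one_Kf.
\end{equation}
The function $F$ is $\mathscr{C}^1$ on $[0,+\infty)$. Since $\Im m\,(he^{i\vartheta/2})=1$, Taylor's formula gives $|F(s)-\hat g(s)|+|F'(s)|\le Cs^{\gamma-2}$ for $s\ge1$. As $\gamma>1/2$, we infer that $f\in L^2(K)$. Moreover $f\ne0$, because $\hat g$ is unbounded.

Outside $K$ and for large $r$, the mean value theorem gives $|w_*|+r|\nabla w_*|\le Cr^{\gamma-1}$. In $K$ and for $r\ge2$, we have $w_*-\hat w=e^{-\delta}(F(|x'|)-\hat g(r))$ with $||x'|-r|\le h\delta$. So this function and its gradient are $O(r^{\gamma-2}e^{-c\delta})$. It follows that $w_*\in\hat w+\cH$.\\

\noindent$4^\circ$. A vanishing integral. For $\zeta\in\C\setminus(-\infty,0]$, set
\[
I(\zeta)=\int_0^{+\infty}s^{\gamma-1}\big((s+\zeta)^\gamma-s^\gamma-\gamma\zeta s^{\gamma-1}\big)\,ds.
\]
The integral converges absolutely because $1/2<\gamma<1$, and it is holomorphic. By scaling, $I(\zeta)=\zeta^{2\gamma}I(1)$, and $I(1)$ is real. For $\zeta=th\,e^{i\vartheta/2}$, we have $\zeta^{2\gamma}=-(th)^{2\gamma}$, so $\Im m\,I(\zeta)=0$. Integrating this identity against $e^{-t}dt$, we find
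\begin{equation}\label{Zero}
\int_{\partial K}\hat g\,(F-\hat g)\,ds=0.
\end{equation}

\noindent$5^\circ$. The critical value. Let $B_L=B(0,L)$. Apply first the computation (\ref{Square}) in $B_L$, and then Green's formula with (\ref{EqStar}). The terms on $\partial B_L$ are $O(L^{2\gamma-2})$ and tend to zero. Thus
\[
\begin{aligned}
\cJ(w_*)&=\lim_{L\to+\infty}\Big(\int_{\partial K\cap B_L}(2\hat gw_*-\hat g^2)\,ds-\int_{B_L}(|\nabla w_*|^2+\one_Kw_*^2)\,dx\Big)\\
&=\int_{\partial K}\hat g\,(F-\hat g)\,ds-\int_Kfw_*\,dx.
\end{aligned}
\]
In $K$ we have $w_*=f+e^{-t}\hat g(|x'|)$, so that
\[
\int_Kfw_*\,dx=\int_Kf^2dx+\frac12\int_{\partial K}\hat g\,(F-\hat g)\,ds.
\]
By (\ref{Zero}), $\cJ(w_*)=-\int_Kf^2dx$. Now (\ref{Jquad}) and (\ref{EqStar}) give, for real $\phi\in\cH$,
\[
\cJ(w_*-\phi)=\cJ(w_*)+2\int_Kf\phi\,dx-\hat\fa(\phi,\phi)=-\int_{\R^2}|\nabla\phi|^2dx-\int_K(\phi-f)^2dx.
\]
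The critical value is the maximum of this expression, which is $-\Lambda(\vartheta)$, and it is attained. If it were zero, the maximizer would be a constant belonging to $L^2(K)$, and we would get $f=0$. Hence $\Lambda(\vartheta)>0$.\hfill$\square$

\end{document}
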